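\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}

\title{Divisors of the form $kD-G$ without sections:\\
a short proof of a theorem of Randriam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randriam proved that on a curve with enough rational points over a perfect
field, a system $l(k_iD-G_i)=0$ with $|k_i|\leq2$ has a solution $D$ in every
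degree that Riemann--Roch allows. We give a short proof: take a solution over
the algebraic closure and exchange its points, one by one, for rational points.
This works over any field and for any nonzero $k_i$. The
Shparlinski--Tsfasman--Vladut bound for symmetric multiplication algorithms
follows whenever $A(q)>5-\frac{5}{q+2}$, a range that contains Randriam's.
We also prove the most precise form of his theorem, with all its constants,
by replacing his averaging over pencils with one use of the gonality.
\end{abstract}

\section*{Introduction}

Both the Chudnovsky--Chudnovsky multiplication algorithm \cite{ChCh} and Xing's
intersecting codes \cite{Xing} need an auxiliary divisor, and finding it is an
instance of the following question.

\begin{problem}\label{pb}
Let $X$ be a curve of genus $g$ over a field $K$. Let $G_1,\dots,G_r$ be
divisors on $X$, let $k_1,\dots,k_r$ be nonzero integers, and let $d$ be an
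integer with
\begin{equation}\label{RR}
k_id-\deg G_i\leq g-1\qquad(1\leq i\leq r).
\end{equation}
Is there a $K$-rational divisor $D$ of degree $d$ with $l(k_iD-G_i)=0$ for
all~$i$?
\end{problem}

Condition \eqref{RR} is necessary by Riemann--Roch, and the applications are
best when it is nearly an equality. Two methods have been used.
\begin{enumerate}[(i)]
\item \emph{Counting classes.} Over a finite field one can bound the number of
divisor classes that violate a constraint \cite{STV,Xing,CCX}. The torsion of
the class group enters this bound and causes a loss in the degree. That factor
was overlooked in \cite{STV}; see \cite{CCX}.
\item \emph{Adding points.} Randriam \cite{R13,R11} starts in low degree and
adds rational points to $D$ one at a time, bounding at each step the number of
points that would create a section. His theorem is that Problem~\ref{pb} has a
solution if $K$ is perfect, $|k_i|\leq2$, and $X$ has enough points. More than
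$g\sum k_i^2$ points suffice, and the exact condition is that of
\cite[Prop.~6]{R11}. He deduces the bound announced in \cite{STV} whenever
$A(q)\geq5-\frac{14q^2-4}{q^4+2q^2-1}$ \cite[Cor.~18]{R11}.
\end{enumerate}
The shortest earlier argument we know is in \cite{R13}. It counts the zeros of a
differential, and gives the condition $g\sum k_i^2$ for $|k_i|\leq2$; see also
\cite{R12}. The finer constants of \cite{R11}, which are surveyed in \cite{BK},
come from the expected base locus of a random pencil, followed by an
optimization. For asymmetric multiplication algorithms one can avoid the
constraint on $2D-G$ altogether \cite{R12}. Our algorithms, like those of
\cite{R11}, are symmetric.

\medskip

Two observations make the matter simpler.

First, Problem~\ref{pb} is trivial over $\Kbar$, where a general class is a
solution. Write such a solution with $g$ moving points, and exchange them in
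turn for rational points. At each step a good choice is known to exist over
$\Kbar$, namely the point being replaced. So the bad choices are the zeros of a
nonzero section of a line bundle of degree $k_i^2g$. This is the familiar proof
that a nonzero polynomial cannot vanish on a large grid
\cite[Lemma~2.1]{Alon}, carried out on $X^g$. It needs no discussion of
ramification or separability. In particular the obstacle to $|k_i|\geq3$ in
positive characteristic, described in \cite[Rem.~3]{R11}, does not arise.

Second, when there is a little slack in the degree, the bad points are base
points of a linear system that moves. The moving part has degree at least the
gonality, which over $\F_q$ is at least $|X(\F_q)|/(q+1)$. This saves a
proportion of order $1/q$, where the averaging in \cite{R11} saves one of order
$1/q^2$.

Sections~\ref{s:bad} and~\ref{s:exchange} prove the existence theorem, and
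nothing more is needed for the bound on multiplication in Section~\ref{s:STV}.
Proposition~6 of \cite{R11} also allows a prescribed starting divisor and has
constants that depend on the degree. Section~\ref{s:ordinary} proves it in full,
using the second observation and no Jacobian. There we keep three devices from
\cite{R13,R11}: the induction on the degree, the subtraction of $2P$ at bad
points $P$, and the extraction of $p$-th roots. No result of those papers is
assumed.

\medskip

\emph{Conventions.} The field $K$ is arbitrary. The curve $X$ is smooth,
projective and geometrically irreducible, has genus $g\geq1$, and has a rational
point $O$. Divisors are $K$-rational unless stated otherwise, and $\Omega$ is a
canonical divisor. A finite set of points is identified with the sum of its
elements. Recall that $l(D)$ is unchanged by extension of $K$.

\section{Counting bad points}\label{s:bad}

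The \emph{gonality} $\gamma$ of $X$ is the least degree of a divisor $R$ with
$l(R)\geq2$. Taking $R=(g+1)O$ shows that $\gamma\leq g+1$. The quotient of two
independent sections of a divisor of degree $\gamma$ is a map $X\to\PP^1$ of
degree at most $\gamma$. If $K=\F_q$ and $N=|X(\F_q)|$, this gives the classical
inequality
\begin{equation}\label{gon}
\gamma\geq\frac{N}{q+1}.
\end{equation}

The first bound in the next lemma is also classical.

\begin{lemma}\label{one}
Let $A$ be a divisor with $l(A)=0$ and $\deg A\leq g-2$, and let $\Sigma$ be the
set of $P\in X(K)$ with $l(A+P)>0$. Then $|\Sigma|\leq g$. If $\deg A\leq g-3$,
then $|\Sigma|\leq g+1-\gamma$.
\end{lemma}
\begin{proof}
Put $B=\Omega-A$ and $m=l(B)=g-1-\deg A$, so that $\deg B=g-1+m$. By
Riemann--Roch the points of $\Sigma$ are base points of $\cL(B)$, so
$l(B-\Sigma)=m$. For $1\leq w\leq m$, the divisor $B-\Sigma-(m-w)O$ thus has at
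least $w$ independent sections. Its degree is $g-1+w-|\Sigma|$. This is at
least $0$ for $w=1$, and at least $\gamma$ for $w=2$.
\end{proof}

Let $J$ be the Jacobian of $X$ over $\Kbar$, and let $j:X\to J$ be the map
$x\mapsto[x-O]$. Let $\Theta\subset J$ be the set of classes $c$ with
$l(c+(g-1)O)>0$. We use two textbook facts, valid in every characteristic:
\begin{itemize}
\item $\Theta$ is a divisor on $J$, and $j^*\cO(\Theta)$ has degree $g$
\cite[\S6]{Milne};
\item for $k\neq0$ the multiplication $[k]:J\to J$ is surjective, and $[k]^*L$
is algebraically equivalent to $L^{\otimes k^2}$ for every line bundle $L$
\cite[\S\S6,~8]{Mumford}.
\end{itemize}

\begin{lemma}\label{theta}
Let $k\neq0$, and let $A$ be a divisor over $\Kbar$ of degree $g-1-k$. If
$l(A+kx)=0$ for one point $x\in X(\Kbar)$, then $l(A+kx)=0$ for all but at most
$k^2g$ points $x\in X(\Kbar)$.
\end{lemma}
\begin{proof}
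The points with $l(A+kx)>0$ form the inverse image under $[k]\circ j$ of a
translate of $\Theta$. By hypothesis this is not all of $X$, so it is the support
of the pulled-back effective divisor. Translation preserves algebraic
equivalence, so that divisor has degree $k^2g$.
\end{proof}

\section{Construction of divisors without sections}\label{s:exchange}

\begin{theorem}\label{main}
With the data of Problem~\ref{pb}, put
\[
c_i=\begin{cases}
g+1-\gamma&\text{if $k_i=1$ and $d-\deg G_i\leq g-2$,}\\
k_i^2g&\text{otherwise.}
\end{cases}
\]
If $\cS\subset X(K)$ and $|\cS|>c_1+\cdots+c_r$, then there is a divisor $D$ of
degree $d$, supported on $\cS$, with $l(k_iD-G_i)=0$ for all $i$. In particular
$|\cS|>g\sum k_i^2$ suffices.
\end{theorem}
\begin{proof}
We may take $O\in\cS$. Let $I$ be the set of indices that fall under
``otherwise''. For $i\in I$ we may assume equality in \eqref{RR}, since
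subtracting copies of $O$ from $G_i$ only strengthens the constraint.

Identify the classes of degree $d$ over $\Kbar$ with $J$. Those violating the
constraint $i\in I$ form the inverse image under $[k_i]$ of a translate of
$\Theta$. This is a proper closed subset, because $[k_i]$ is surjective. As $J$
is irreducible, some class satisfies all the constraints in $I$. By
Riemann--Roch it contains a divisor
\[
(d-g)O+x_1+\cdots+x_g,\qquad x_1,\dots,x_g\in X(\Kbar).
\]
We now choose $P_1,\dots,P_g\in\cS$ in turn, so that
$D_n=(d-g)O+P_1+\cdots+P_n$ satisfies
\begin{align}
l\bigl(k_i(D_n+x_{n+1}+\cdots+x_g)-G_i\bigr)&=0&&(i\in I),\label{inv1}\\
l(D_n-G_i)&=0&&(i\notin I).\label{inv2}
\end{align}
For $n=0$, \eqref{inv1} holds by the choice of $x_1,\dots,x_g$, and \eqref{inv2}
holds because the degree is negative. Suppose both hold for $n-1$, where
$1\leq n\leq g$. For $i\in I$, the choice $P_n=x_n$ would satisfy \eqref{inv1},
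so Lemma~\ref{theta} excludes at most $c_i$ choices of $P_n$. For $i\notin I$ we
have $\deg(D_{n-1}-G_i)\leq g-3$, so Lemma~\ref{one} excludes at most $c_i$
choices. Some point of $\cS$ remains. Finally take $D=D_g$.
\end{proof}

\section{Construction of ordinary divisors}\label{s:ordinary}

Following \cite{R11}, call $A$ \emph{ordinary} if $l(A)=\max(0,\deg A+1-g)$,
that is, if $l(A)=0$ or $l(\Omega-A)=0$. According to the degree, asking that
$sD-T$ be ordinary is a constraint as in Problem~\ref{pb}, with $(k,G)$ equal to
$(s,T)$ or $(-s,-\Omega-T)$. So Theorem~\ref{main} already contains
\cite[Prop.~19]{R11}, on which the last section of that paper rests.

We turn to the more precise \cite[Prop.~6]{R11}. The following lemma takes the
place of the six-step Lemma~2 of \cite{R11}.

\begin{lemma}\label{two}
Let $A$ be a divisor of degree $a$, with $l(A)=0$ and $-2\leq a\leq g-3$. Let
$\Sigma$ be a finite set of points $P\in X(K)$ with $l(A+2P)>0$. Then
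\[
|\Sigma|\leq3g+a+3,\qquad\text{and}\qquad
|\Sigma|\leq3g+a+6-\gamma\quad\text{if $a\leq g-4$.}
\]
\end{lemma}
\begin{proof}
Put $m=l(\Omega-A)=g-1-a$. Take $w=2$ for the first bound and $w=3$ for the
second, so that $w\leq m\leq g+1$. Both bounds exceed $g$, so we may assume
$|\Sigma|\geq m-w$ and write $\Sigma=\Sigma_0\sqcup\Sigma_1$ with
$|\Sigma_0|=m-w$. Set
\[
B=\Omega-A-2\Sigma_0,\qquad R=\Omega+2B-\Sigma_1.
\]
By Riemann--Roch, $\cL(\Omega-A-2P)$ has codimension at most $1$ in
$\cL(\Omega-A)$ for each $P\in\Sigma$. Hence $l(B)\geq w$, and
$l(B-2P)\geq l(B)-1$ for $P\in\Sigma_1$. Also $\deg B=a+2w$, so
\[
\deg R=3g+a+3(w-1)-|\Sigma|.
\]
It is therefore enough to show $l(R)\geq w-1$. For this we may assume $K=\Kbar$.

For $x,y\in\cL(B)$ consider the Wronskian $W(x,y)=x\,dy-y\,dx$. Let $t$ be a
local parameter at a point $P$, and let $b=v_P(B)$. Writing
$t^bx=x_0+x_1t+\cdots$ and $t^by=y_0+y_1t+\cdots$, we get
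\[
t^{2b}\,W(x,y)=W(t^bx,t^by)=\bigl(x_0y_1-x_1y_0+O(t)\bigr)\,dt.
\]
If $P\in\Sigma_1$, the map $x\mapsto(x_0,x_1)$ has rank at most $1$ on $\cL(B)$,
so $x_0y_1-x_1y_0=0$. Thus all Wronskians lie in the space of differentials
$\omega$ with $\dv\omega\geq\Sigma_1-2B$, which has dimension $l(R)$.

Take independent $x,y\in\cL(B)$, and write $y/x=h^e$ with $dh\neq0$, where $e$
is $1$ or a power of the characteristic. Then
$\dv(xh)=(1-\frac1e)\dv x+\frac1e\dv y\geq-B$. Replacing $y$ by $xh$, we have
$W(x,y)=x^2dh\neq0$, so $l(R)\geq1$. If $w=3$, take $z\in\cL(B)$ outside the span
of $x$ and $y$. The identity
\[
z\,W(x,y)+x\,W(y,z)+y\,W(z,x)=0
\]
shows that $W(y,z)$ and $W(z,x)$ are not both scalar multiples of $W(x,y)$. So
$l(R)\geq2$.
\end{proof}

One can run the construction directly with the bounds of Lemmas~\ref{one}
and~\ref{two}. To obtain Randriam's statement exactly, we check that his
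constants are no better. They are defined as follows. Let $f_1(-1)=1$, let
$f_1(a)=g$ for $0\leq a\leq g-2$, and let $f_2(g-2)=g$. For $-2\leq a\leq g-3$,
let $f_2(a)=3g+a+3$ if $K$ is infinite, and
\[
f_2(a)=\min_{2\leq w\leq g-1-a}\left\lfloor g-1-a-w+
\frac{2g-2+2a+4w-2G_q(w)N}{1+p_w}\right\rfloor
\]
if $K=\F_q$, where $N=|X(\F_q)|$ and
\[
p_w=\frac{q^{w-2}-1}{q^w-1},\qquad
G_q(w)=\sum_{n=1}^{w-2}\frac{(q^{w-n}-1)(q^{w-n-1}-1)}{(q^w-1)(q^{w-1}-1)}.
\]
All other values of $f_1$ and $f_2$ are $0$.

\begin{lemma}\label{compare}
Let $A$ be ordinary of degree $a$, and let $s\in\{1,2\}$. The number $\sigma$ of
points $P\in X(K)$ for which $A+sP$ is not ordinary is at most $f_s(a)$.
\end{lemma}
\begin{proof}
If $a<-s$ then $l(A+sP)=0$, and if $a\geq g-1$ then
$l(\Omega-A-sP)\leq l(\Omega-A)=0$. In both cases $\sigma=0$. Otherwise
$l(A)=0$. If $s=1$, or if $s=2$ and $a=g-2$, each point counted by $\sigma$ has
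$l(A+P)>0$, so $\sigma\leq g$ by Lemma~\ref{one}. If $s=1$ and $a=-1$, such a
point is linearly equivalent to $-A$, so $\sigma\leq1$ because $g\geq1$.

There remains $s=2$ and $-2\leq a\leq g-3$, where Lemma~\ref{two} bounds
$\sigma$. This settles the case of an infinite field. For $K=\F_q$, fix $w$ with
$2\leq w\leq g-1-a$ and put $\varepsilon=p_w+2G_q(w)$. Clearing the denominator
$1+p_w$ and using $\sigma\leq N$, we see that it suffices to prove
\begin{equation}\label{goal}
\sigma+\varepsilon N\leq3g+a+3(w-1).
\end{equation}
We have $\varepsilon=0$ for $w=2$ and $\varepsilon=\frac{3}{q^2+q+1}$ for $w=3$.
In all cases $\varepsilon\leq\frac1{q^2}+\frac2{q^2-1}$, since the $n$-th term
of $G_q(w)$ is at most $q^{-2n}$.

For $w=2$, \eqref{goal} is the first bound of Lemma~\ref{two}. Let $w\geq3$,
which forces $a\leq g-4$ and $g\geq2$. If $q\geq4$, or if $q=w=3$, then
$\varepsilon\leq\frac1{q+1}$. So $\varepsilon N\leq\gamma$ by \eqref{gon}, and
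\eqref{goal} follows from the second bound.

In the other cases $X$ has so few points that $(1+\varepsilon)N\leq3g+3w-5$,
which implies \eqref{goal}. Indeed Ihara's bound \cite{Ihara},
\[
N\leq q+1+\tfrac12\Bigl(\sqrt{(8q+1)g^2+4(q^2-q)g}-g\Bigr),
\]
gives $N\leq2g+5$ for $q=3$ and $N\leq\frac{25}{16}g+\frac72$ for $q=2$. Hence
\[
\begin{array}{ll}
(1+\varepsilon)N\leq\frac{49}{36}(2g+5)\leq3g+7&\quad(q=3,\ w\geq4),\\[3pt]
(1+\varepsilon)N\leq\frac{23}{12}\bigl(\frac{25}{16}g+\frac72\bigr)\leq3g+7
&\quad(q=2,\ w\geq4),\\[3pt]
(1+\varepsilon)N\leq\frac{10}{7}\bigl(\frac{25}{16}g+\frac72\bigr)\leq3g+4
&\quad(q=2,\ w=3),
\end{array}
\]
as required.
\end{proof}

\begin{theorem}[{\cite[Prop.~6]{R11}} for $K$ perfect]\label{precise}
Let $s_1,\dots,s_r\in\{1,2\}$, and let $T_1,\dots,T_r$ be divisors of degrees
$t_1,\dots,t_r$. Let $D_0$ be a divisor of degree $d_0\leq d$ with every
$s_iD_0-T_i$ ordinary. Suppose that $\cS\subset X(K)$ satisfies
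\[
|\cS|>\sum_{i=1}^rf_{s_i}(s_id'-t_i)\qquad\text{for all $d_0\leq d'<d$.}
\]
Then there is a divisor $D$ of degree $d$ such that every $s_iD-T_i$ is
ordinary, and $D-D_0$ is effective and supported on $\cS$.
\end{theorem}
\begin{proof}
Suppose $D'$ has degree $d'$ with $d_0\leq d'<d$, and every $s_iD'-T_i$ is
ordinary. By Lemma~\ref{compare}, some $P\in\cS$ makes every $s_i(D'+P)-T_i$
ordinary. Apply this $d-d_0$ times, starting from $D_0$.
\end{proof}

\section{Application to intersecting codes}\label{s:codes}

Let $A(q)$ be the largest limit of $N/g$ along a sequence of curves over $\F_q$
with $g\to\infty$. A linear code is \emph{$s$-wise intersecting} if any $s$
nonzero codewords are all nonzero in some common coordinate.

\begin{corollary}\label{codes}
Let $s\geq2$. Suppose that $A(q)>s^2$, or that $s=2$ and
$A(q)>4-\frac4{q+2}$. Then there are $s$-wise intersecting codes over $\F_q$, of
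length tending to infinity, with asymptotic rate at least
\[
\frac1s-\frac1{A(q)}+\frac1{sA(q)}.
\]
\end{corollary}
\begin{proof}
Take curves with $g\to\infty$ and $N/g\to A(q)$. Let $G$ be the sum of all
rational points, and let $d=\lfloor(N+g-2)/s\rfloor$. For large $g$ there is a
divisor $D$ of degree $d$ with $l(sD-G)=0$. Under the first hypothesis this is
Theorem~\ref{main}. Under the second, start from $D=0$ and add points one at a
time. Before each step $\deg(2D-G)\leq g-4$, so Lemma~\ref{two} excludes at most
$4g+2-\gamma$ points, and this is less than $N$ by \eqref{gon}.

We conclude by Xing's argument \cite{Xing}. Replace $D$ by an equivalent divisor
whose support avoids $G$. A product of $s$ nonzero elements of $\cL(D)$ is a
nonzero element of $\cL(sD)$, so it does not vanish on all of $G$. Thus
evaluation on $G$ maps $\cL(D)$ injectively onto an $s$-wise intersecting code,
of length $N$ and dimension at least $d+1-g$.
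\end{proof}

For $s=2$ this contains \cite[Cor.~13]{R11}; see Remark~\ref{thresholds}. For
$s\geq3$ it gives, when $A(q)>s^2$, the rate conjectured in the final remark of
\cite{R13}.

\section{Application to multiplication: the bound of
Shparlinski, Tsfasman and Vladut}\label{s:STV}

Let $\mu^\sym_q(k)$ be the least $n$ for which there are linear forms
$\phi_1,\dots,\phi_n:\F_{q^k}\to\F_q$ and elements $w_1,\dots,w_n\in\F_{q^k}$
with
\begin{equation}\label{algo}
xy=\sum_{i=1}^n\phi_i(x)\phi_i(y)w_i\qquad(x,y\in\F_{q^k}).
\end{equation}
Let $m_q^\sym$ and $M_q^\sym$ be the lower and upper limits of
$\mu_q^\sym(k)/k$ as $k\to\infty$. They are upper bounds for the constants $m_q$
and $M_q$ of \cite{STV,R11}, in which symmetry is not required. Define $A'(q)$
like $A(q)$, but allow only sequences in which the ratio of consecutive genera
tends to~$1$.

\begin{proposition}\label{mult}
Let $X$ be a curve over $\F_q$ with $N$ rational points and a closed point $Q$
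of degree $k$. If $N\geq2k+g+1$ and $\frac{q+2}{q+1}N>5g+1$, then
$\mu_q^\sym(k)\leq2k+g+1$.
\end{proposition}
\begin{proof}
Let $G=P_1+\cdots+P_n$ be a sum of $n=2k+g+1$ distinct rational points. We seek
$D$ of degree $k+g$ with
\[
l(\Omega+Q-D)=0,\qquad l(2D-G)=0.
\]
These two divisors have degrees $g-2$ and $g-1$. Apply Theorem~\ref{main} to the
unknown $-D$, with $k_1=1$ and $k_2=-2$. We have $c_1+c_2=5g+1-\gamma<N$ by
\eqref{gon}, so $D$ exists. Replace it by an equivalent divisor whose support
avoids $Q$ and $G$.

The rest is the method of \cite{ChCh}. Both $D-Q$ and $D$ are nonspecial, so
$l(D)-l(D-Q)=k$. Evaluation at $Q$ therefore maps $\cL(D)$ onto $\F_{q^k}$, and
we choose a linear section $x\mapsto u_x$. Evaluation on $G$ is injective on
$\cL(2D)$, so there are $w_i\in\F_{q^k}$ with $h(Q)=\sum_ih(P_i)w_i$ for all
$h\in\cL(2D)$. Taking $h=u_xu_y$ gives \eqref{algo} with $\phi_i(x)=u_x(P_i)$.
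\end{proof}

\begin{corollary}\label{STV}
We have
\begin{align*}
m_q^\sym&\leq2\Bigl(1+\frac1{A(q)-1}\Bigr)&&\text{if }A(q)>5-\frac5{q+2},\\
M_q^\sym&\leq2\Bigl(1+\frac1{A'(q)-1}\Bigr)&&\text{if }A'(q)>5-\frac5{q+2}.
\end{align*}
In particular $M_q^\sym\leq2\bigl(1+\frac1{\sqrt q-2}\bigr)$ for every square
$q\geq49$.
\end{corollary}
\begin{proof}
Take curves $X_j$ with $g_j\to\infty$ and $N_j/g_j\to\nu>5-\frac5{q+2}$. Then
$\frac{q+2}{q+1}N_j>5g_j+1$ for large $j$. Put
$e_j=\lfloor(N_j-g_j-1)/2\rfloor\sim\frac{\nu-1}2g_j$. A curve of genus $g$ has a
closed point of degree $k$ as soon as $2g+1\leq q^{(k-1)/2}(\sqrt q-1)$
\cite[Cor.~V.2.10(c)]{St}. So if $k$ and $j$ tend to infinity with $k\leq e_j$
and $k\sim e_j$, Proposition~\ref{mult} eventually applies and gives
\[
\frac{\mu_q^\sym(k)}k\leq2+\frac{g_j+1}k\longrightarrow2+\frac2{\nu-1}.
\]
For the first bound take $\nu=A(q)$ and $k=e_j$. For the second take
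$\nu=A'(q)$ and a sequence with $g_j/g_{j-1}\to1$. To each large $k$ attach the
least $j$ with $k\leq e_j$. Then $e_{j-1}<k\leq e_j$, so $k\sim e_j$. Finally,
$A'(q)=\sqrt q-1$ when $q$ is a square \cite[Claim, p.~163]{STV}.
\end{proof}

\begin{remark}\label{thresholds}
The hypotheses in \cite[Cor.~13 and~18]{R11} ask that $A(q)$, or $A'(q)$, be at
least
\[
4-\frac{12q^2-4}{q^4+2q^2-1}\qquad\text{and}\qquad
5-\frac{14q^2-4}{q^4+2q^2-1}
\]
respectively. Both numbers exceed $2$, while $A'(q)\leq A(q)\leq\sqrt q-1$
\cite{DV}. So these hypotheses force $q\geq4$. They then imply those of
Corollaries~\ref{codes} and~\ref{STV}, because
\begin{align*}
4(q^4+2q^2-1)-(q+2)(12q^2-4)&=4(q+1)\bigl(q^2(q-4)+1\bigr)>0,\\
5(q^4+2q^2-1)-(q+2)(14q^2-4)&=q^2(5q^2-14q-18)+4q+3>0.
\end{align*}
\end{remark}

\begin{remark}
The construction in \cite{R11} is effective, and this feature can be kept. In
Proposition~\ref{mult}, start from $D=0$ and add rational points up to degree
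$k+g-1$, keeping $l(D-Q)=l(2D-G)=0$. By Lemmas~\ref{one} and~\ref{two}, each step
excludes at most $g+(4g+2-\gamma)$ points. At the end $D-Q$ is nonspecial, and
the rest of the proof is unchanged. This only replaces $5g+1$ by $5g+2$ in the
hypothesis, so it gives Corollary~\ref{STV} in the same range, without the
Jacobian.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, Combinatorial Nullstellensatz, \emph{Combin. Probab.
Comput.} 8 (1999), 7--29.

\bibitem{BK} S.~Ballet and M.~Koutchoukali, On the non-special divisors in
algebraic function fields defined over $\F_q$, arXiv:2411.01967.

\bibitem{CCX} I.~Cascudo, R.~Cramer and C.~Xing, Torsion limits and
Riemann--Roch systems for function fields and applications, \emph{IEEE Trans.
Inform. Theory} 60 (2014), 3871--3888.

\bibitem{ChCh} D.~V. Chudnovsky and G.~V. Chudnovsky, Algebraic complexities and
algebraic curves over finite fields, \emph{J. Complexity} 4 (1988), 285--316.

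\bibitem{DV} V.~G. Drinfeld and S.~G. Vladut, Number of points of an algebraic
curve, \emph{Funct. Anal. Appl.} 17 (1983), 53--54.

\bibitem{Ihara} Y.~Ihara, Some remarks on the number of rational points of
algebraic curves over finite fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA
Math.} 28 (1981), 721--724.

\bibitem{Milne} J.~S. Milne, Jacobian varieties, in \emph{Arithmetic Geometry},
Springer, 1986, 167--212.

\bibitem{Mumford} D.~Mumford, \emph{Abelian Varieties}, Oxford University Press,
1970.

\bibitem{R11} H.~Randriam, Diviseurs de la forme $2D-G$ sans sections et rang de
la multiplication dans les corps finis, arXiv:1103.4335 (2011).

\bibitem{R12} H.~Randriambololona, Bilinear complexity of algebras and the
Chudnovsky--Chudnovsky interpolation method, \emph{J. Complexity} 28 (2012),
489--517.

\bibitem{R13} H.~Randriambololona, $(2,1)$-separating systems beyond the
probabilistic bound, \emph{Israel J. Math.} 195 (2013), 171--186;
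arXiv:1010.5764.

\bibitem{STV} I.~Shparlinski, M.~Tsfasman and S.~Vladut, Curves with many points
and multiplication in finite fields, in \emph{Coding Theory and Algebraic
Geometry}, Lecture Notes in Math. 1518, Springer, 1992, 145--169.

\bibitem{St} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes},
Springer, 1993.

\bibitem{Xing} C.~Xing, Asymptotic bounds on frameproof codes, \emph{IEEE Trans.
Inform. Theory} 48 (2002), 2991--2995.

\end{thebibliography}

\end{document}
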